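\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Sph{\mathbb{S}^{N-1}}
\def\eps{\varepsilon}
\def\ug{\underline{\gamma}}
\def\og{\overline{\gamma}}
\def\cN{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\begin{document}
\title{\bf Lower and upper speeds of bistable transition fronts in spatially periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

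\begin{abstract}
\noindent We study the speeds of transition fronts of spatially periodic reaction-diffusion equations in $\R^N$ with two stable states. The lower and the upper speed of any transition front are each either zero or the speed of a pulsating front obtained as a limit of its translates. Zero can occur only if some direction carries no moving pulsating front. The existence of pulsating fronts is not assumed. This removes both hypotheses from the speed bounds of Guo (2018) and settles the case of stationary fronts, which was left open there. We also show that the two speeds may differ. In a centrally symmetric medium with moving fronts in all directions, and for $N\ge2$, all transition fronts have a global mean speed if and only if the pulsating speed is independent of the direction.
\end{abstract}

\section{Introduction}

We consider the equation
\be\label{eq}
u_t=\Delta u+f(x,u),\qquad (t,x)\in\R\times\R^N,
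\ee
in a periodic medium, and we ask at which speeds its transition fronts can move.

Let $\T^N=\R^N/\Z^N$. We assume that $f$ and $f_u$ are H\"older continuous on $\T^N\times[0,1]$ and that, for some $\mu>0$ and $\sigma\in(0,1/2)$,
\be\label{F}
f(x,0)=f(x,1)=0,\qquad f_u(x,u)\le-\mu\ \text{ for }u\in[0,\sigma]\cup[1-\sigma,1].
\ee
Nothing is required of $f$ at intermediate values of $u$. We extend $f(x,\cdot)$ to a $C^1$ function which is affine on each side of $[0,1]$, and we put
$$L=\sup|f_u|,\qquad I=\int_{\T^N\times[0,1]}f(x,u)\,dx\,du .$$
The simplest fronts of \eqref{eq} go back to \cite{SKT,X}.

\begin{definition}[Pulsating fronts]
A pulsating front with direction $e\in\Sph$ and speed $c\in\R$ is an entire solution of the form $U(x\cdot e-ct,x)$, where $U:\R\times\T^N\to(0,1)$ satisfies $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly. It is called moving if $c\ne0$, and stationary if $c=0$.
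\end{definition}

All moving fronts with a given direction $e$ have the same speed \cite{BH,G}. We denote it by $c_e$, and {\it we set $c_e=0$ if there is no moving front with direction $e$}.

In the homogeneous bistable case, planar fronts always exist \cite{AW,FM}. In periodic media, every direction carries a pulsating front, possibly stationary, when all periodic steady states between $0$ and $1$ are linearly unstable \cite{D,GR}. The speed can vanish in some directions and not in others \cite{DG}, and there are periodic bistable equations with no front at all \cite{Z}. We refer to \cite{DHZ,DLX} for one-dimensional fronts.

A wider class of fronts was introduced by Berestycki and Hamel \cite{BH}. For $t\in\R$, let $\Omega_t^\pm$ be disjoint nonempty open sets with a common boundary $\Gamma_t$, such that $\R^N=\Omega_t^+\cup\Gamma_t\cup\Omega_t^-$. Writing $B(y,M)$ for open balls, we require that
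\be\label{balls}
\forall M>0,\ \exists r>0,\ \forall t\in\R,\ \forall x\in\Gamma_t,\ \exists y^\pm:\quad |y^\pm-x|\le r,\quad B(y^\pm,M)\subset\Omega^\pm_t .
\ee
It is customary to ask also that $\Gamma_t$ be covered by a bounded number of graphs. We never use this condition, and the fronts that we construct satisfy it.

\begin{definition}[Transition fronts]
An entire solution $0<u<1$ of \eqref{eq} is a transition front if there are sets as above such that, for each $\eps>0$ and some $M_\eps>0$,
\be\label{TF}
B(x,M_\eps)\subset\Omega_t^+\ \Rightarrow\ u(t,x)\ge1-\eps,\qquad B(x,M_\eps)\subset\Omega_t^-\ \Rightarrow\ u(t,x)\le\eps .
\ee
With $D(s,t)=\inf\{|x-y|;\ x\in\Gamma_s,\ y\in\Gamma_t\}$, its lower and upper speeds are
$$\ug=\liminf_{|t-s|\to+\infty}\frac{D(s,t)}{|t-s|},\qquad \og=\limsup_{|t-s|\to+\infty}\frac{D(s,t)}{|t-s|}.$$
If $\ug=\og$, this number is called the global mean speed of $u$.
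\end{definition}

A pulsating front with speed $c$ is a transition front with $\ug=\og=|c|$. Hamel \cite{H} proved that every transition front of a homogeneous bistable equation has the planar speed as its global mean speed. In dimension one, transition fronts reduce to pulsating fronts as soon as a moving one exists \cite{DHZ}. In any dimension, for $f(x,\cdot)$ with a single intermediate zero, Guo \cite{G} proved that
\be\label{bounds}
\inf_{e\in\Sph}|c_e|\le\ug\le\og\le\sup_{e\in\Sph}|c_e|
\ee
under the hypotheses
\begin{itemize}
\item[(A1)] $I\neq0$,
\item[(A2)] every direction carries a moving pulsating front.
\end{itemize}
His proof uses two derivatives of the pulsating fronts with respect to $e$, and he notes that it does not give the upper bound when some of them are stationary. Hypothesis (A2) is also made in the later works \cite{GHR,GLLW,GW1,S}.

Our main result needs neither hypothesis, and it identifies the two speeds. By a {\it limit of $u$} we mean a locally uniform limit of $u(\cdot+t_n,\cdot+k_n)$ with $t_n\in\R$ and $k_n\in\Z^N$.

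\begin{theorem}\label{th1}
Assume only \eqref{F}, and let $u$ be a transition front of \eqref{eq}.
\begin{itemize}
\item[(i)] Both $\ug$ and $\og$ belong to $\{|c_e|;\ e\in\Sph\}$. In particular, \eqref{bounds} holds.
\item[(ii)] If $\gamma\in\{\ug,\og\}$ is positive, then some limit of $u$ is a pulsating front with speed $\pm\gamma$. For $\gamma=\og$, one can take $t_n\to+\infty$.
\item[(iii)] For every $s_0\in\R$, one has $D(s,t)/(t-s)\to\og$ as $t-s\to+\infty$ with $s\ge s_0$.
\item[(iv)] If $\ug>0$, which is always the case under {\rm(A2)}, then there is $C$ such that
$$\ug\,|t-s|-C\le D(s,t)\le\og\,|t-s|+C\qquad\text{for all }s,t\in\R .$$
\end{itemize}
\end{theorem}

Thus one transition front with $\og>0$ forces the existence of a moving pulsating front, and all transition fronts have global mean speed $0$ when $I=0$. Pulsating fronts have been found among the limits of solutions of the Cauchy problem in \cite{GHR}, but there their existence in all directions is assumed.

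By (iii), a mean speed always exists forward in time. Our second result shows that a global one need not exist.

\begin{theorem}\label{th2}
Assume that $N\ge2$ and that $c_e>0$ for all $e\in\Sph$.
\begin{itemize}
\item[(i)] Suppose that, on some great-circle arc shorter than $\pi$, the minimum $a$ of $c_e$ is attained at neither endpoint. Then there is a transition front with $\ug=a<\og$. Such an arc exists, with $a=\min_{\Sph}c_e$, unless $c_e$ equals its minimum on a whole closed hemisphere.
\item[(ii)] If $c_{-e}=c_e$ for all $e$, then all transition fronts have a global mean speed if and only if $c_e$ is independent of $e$.
\item[(iii)] If $c_{-e}=c_e$ for all $e$ and $\{e/c_e;\ e\in\Sph\}$ bounds a strictly convex set, then every pair $(a,b)$ with $\min c_e\le a\le b<\max c_e$ is the pair $(\ug,\og)$ of some transition front.
\end{itemize}
\end{theorem}

The phenomenon occurs for the cubic nonlinearity, under (A1) and (A2).

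\begin{proposition}\label{ex}
Let $N\ge2$ and let $\theta:\R\to(0,1/2)$ be smooth, even, $1$-periodic and nonconstant. For large $\ell$, the function $f=\ell^2u(1-u)(u-\theta(x_1))$ satisfies {\rm(A1)} and {\rm(A2)}, and \eqref{eq} has a transition front without global mean speed.
\end{proposition}

The fronts in Theorem \ref{th2} have three facets, one of which disappears in finite time. Fronts of this shape were built by Hamel \cite{H} in homogeneous media (see also \cite{GW2}), and by Guo, Li, Liu and Wang \cite{GLLW} in periodic media with $N=2$. What is new here is the choice of the facets, the conclusion about the mean speed, and a periodic construction valid for all $N\ge2$ which needs only Lipschitz dependence of the profiles on $e$.

\begin{remark}\rm
Two questions are not settled here. First, when $\ug=0$ we find a direction with no moving front, but we do not prove that it carries a stationary one. This is automatic in the setting of \cite{D,GR}. Second, we do not treat the case where $c_e$ is nonconstant but no arc as in Theorem \ref{th2}\,(i) exists. We know of no such medium for $N\ge2$.
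\end{remark}

Section 2 collects properties of transition fronts. Section 3 contains two key lemmas and the proof of Theorem \ref{th1}. Theorem \ref{th2} and Proposition \ref{ex} are proved in Section 4.

\section{Properties}

Throughout, $k$ and $l$ denote vectors of $\Z^N$, $\mathbf e_1,\dots,\mathbf e_N$ is the standard basis, and
$$\cN v=v_t-\Delta v-f(x,v).$$
Solutions of \eqref{eq} take values in $[0,1]$, and a solution is {\it nontrivial} if it is not one of the constants $0$, $1$. By parabolic estimates, entire solutions form a compact set for local uniform convergence, and their time derivatives are uniformly bounded. Two ordered entire solutions which agree at one point coincide, by the strong maximum principle and forward uniqueness.

In Sections 2 and 3, $u$ is a fixed transition front. Constants $C$ may depend on $f$, on $u$ and on previously fixed parameters.

\subsection{General properties}

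We use the following known facts \cite[Propositions 2.2 and 2.3]{GHR}; see also \cite{DR,G}.

\begin{lemma}\label{known}
Assume that $c_e>0$ for all $e\in\Sph$.
\begin{itemize}
\item[(i)] The profile $U_e$ of the moving front is unique up to shifts, and $\partial_\xi U_e<0$. If $U_e(0,0)=1/2$, then $e\mapsto(c_e,U_e)$ is continuous with values in $\R\times L^\infty(\R\times\T^N)$.
\item[(ii)] There are $\theta_*\in(0,1)$ and $R>0$ such that every solution whose initial datum is at least $\theta_*$ in $B(0,R)$ tends to $1$ locally uniformly as $t\to+\infty$.
\end{itemize}
\end{lemma}

By \eqref{balls} and \eqref{TF}, for given $\eps,R>0$, each $x\in\Gamma_t$ lies within distance $C(\eps,R)$ of two lattice points $k^\pm$ such that
\be\label{near}
u(t,\cdot)\ge1-\eps\ \text{ in }B(k^+,R),\qquad u(t,\cdot)\le\eps\ \text{ in }B(k^-,R).
\ee

\begin{lemma}\label{geo}
{\rm(i)} For each $\eps\in(0,1/2)$ there is $r_\eps$ such that every limit $v$ of $u$, including $u$ itself, satisfies
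\be\label{P}
\begin{aligned}
v(t,x)\ge\eps\ &\Rightarrow\ \max_{|l|\le r_\eps}v(t,x+l)\ge1-\eps,\\
v(t,x)\le1-\eps\ &\Rightarrow\ \min_{|l|\le r_\eps}v(t,x+l)\le\eps .
\end{aligned}
\ee
{\rm(ii)} One has $|D(s,t)-D(s',t')|\le C(1+|s-s'|+|t-t'|)$. In particular, $\og<+\infty$.

\noindent{\rm(iii)} If $u(t,x+k)\ge u(s,x)-1/2$ for all $x$ and all $|k|\le\rho$, then $D(s,t)\ge\rho-C$.
\end{lemma}

\begin{proof}
(i) For $v=u$, take $l=0$ if $d(x,\Gamma_t)\ge M_{\eps/2}$, and use \eqref{near} with $R=\sqrt N$ otherwise. Replacing $r_\eps$ by $r_{\eps/2}$ gives \eqref{P} for all limits.

(ii) Let $x\in\Gamma_t$, and take $k^\pm$ from \eqref{near} with $\eps=1/8$. If $|t'-t|\sup|u_t|\le1/4$, then $u(t',\cdot)$ takes the value $1/2$ on the segment $[k^-,k^+]$. Hence $d(x,\Gamma_{t'})\le C$. By iteration, the Hausdorff distance between $\Gamma_t$ and $\Gamma_{t'}$ is at most $C(1+|t-t'|)$ for all $t$, $t'$.

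(iii) For $x\in\Gamma_s$ and $y\in\Gamma_t$, choose $k^+$ near $x$ and $k^-$ near $y$ with $u(s,k^+)\ge7/8$ and $u(t,k^-)\le1/8$. Then $|k^--k^+|>\rho$.
\end{proof}

\begin{lemma}\label{mp}
Let $a,b$ be bounded and continuous on $[s,T]\times\R^N$. Suppose that, in the set $E=\{a>b,\ t>s\}$, they are of class $C^{1,2}$ and satisfy $\cN a-\cN b\le\delta$, where $\delta\ge0$. Then $m(t)=\sup_x(a-b)^+$ satisfies $m(t)\le(m(s)+\delta/L)e^{L(t-s)}$. If moreover
\be\label{sep}
a\le\sigma\ \text{ or }\ b\ge1-\sigma\quad\text{at each point of }E,
\ee
then $m(t)\le m(s)e^{-\mu(t-s)}+\delta\mu^{-1}(1-e^{-\mu(t-s)})$. In particular, if these assumptions hold in $\R\times\R^N$ with $\delta=0$, then $a\le b$.
\end{lemma}

\begin{proof}
In $E$, the difference $f(x,a)-f(x,b)$ is at most $L(a-b)$, and at most $-\mu(a-b)$ under \eqref{sep}. The estimates follow from the maximum principle.
\end{proof}

\subsection{Stability}

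We do not know that $u$ is monotone in time, so small errors cannot be absorbed by time shifts of $u$. We absorb them by giving up lattice translations at an arbitrarily small rate. A similar time-stepping is used in \cite{BS}.

\begin{lemma}\label{stab}
Let $r=r_{\sigma/2}$. For every $\eta>0$ there is $\eps\in(0,\sigma/4]$ such that the following conclusions hold for all $s\le t$, all $\rho$ and all $|k|\le\rho-\eta(t-s)-r$.
\begin{itemize}
\item[(i)] If $w$ is a solution on $[s,+\infty)$ and $w(s,\cdot)\ge u(s,\cdot+l)-\eps$ for all $|l|\le\rho$, then $w(t,\cdot)\ge u(t,\cdot+k)-\eps e^{-\mu(t-s)}$.
\item[(ii)] If $\psi:\R^N\to[0,1]$ is continuous, is $C^2$ with $\cN\psi\le\mu\eps$ in $\{\psi>0\}$, and satisfies $\psi\le u(s,\cdot+l)+\eps$ for all $|l|\le\rho$, then $\psi\le u(t,\cdot+k)+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=r/\eta$ and choose $\eps\le\sigma/4$ with $\eps(1+\mu/L)e^{LT}\le\sigma/2$.

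In case (i), Lemma \ref{mp} gives $u(t,x+l)\le w(t,x)+\sigma/2$ for $t\in[s,s+T]$ and $|l|\le\rho$. Let $|k|\le\rho-r$. At a point where $w(t,x)<1-\sigma$, we have $u(t,x+k+l)<1-\sigma/2$ for all $|l|\le r$, so $u(t,x+k)<\sigma/2$ by \eqref{P}. Thus $a=u(\cdot,\cdot+k)$ and $b=w$ satisfy \eqref{sep}, and $a\le w+\eps e^{-\mu(t-s)}$ on $[s,s+T]$. Repeat this on consecutive intervals of length $T$. The radius $\rho$ decreases by $r=\eta T$ each time, which gives (i).

In case (ii), we get $\psi(x)\le u(t,x+l)+\sigma/2$ for $t\in[s,s+T]$ and $|l|\le\rho$. By \eqref{P}, $u(t,x+k)>1-\sigma/2$ whenever $\psi(x)>\sigma$ and $|k|\le\rho-r$. Lemma \ref{mp} with $\delta=\mu\eps$ gives $\psi\le u(t,\cdot+k)+\eps$ on $[s,s+T]$, and we iterate as before.
\end{proof}

The next lemma adapts the supersolutions of Fife and McLeod \cite{FM}. The comparison function $v$ is not assumed to be a front.

\begin{lemma}\label{FM}
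For every $\tau>0$ there is $\vartheta_0>0$ with the following property. Let $s\in\R$ and let $v$ be a solution on $[s-1,+\infty)$ such that
\be\label{mono}
v_t\ge0,\qquad v(t+\tau,x+k)\ge v(t,x)\ \text{ for }|k|\le1 .
\ee
If $u(s,\cdot)\le v(s,\cdot)+\sigma/4$, then $u(t,\cdot)\le v(t+\vartheta_0,\cdot)+\frac\sigma4e^{-\mu(t-s)}$ for all $t\ge s$.
\end{lemma}

\begin{proof}
We claim that there is $\kappa>0$, independent of $v$ and $s$, such that for $t\ge s$
\be\label{ND}
\max_{|l|\le r_{\sigma/4}}v(t,x+l)\ge v(t,x)+\sigma/4\quad\Rightarrow\quad v_t(t,x)\ge\kappa .
\ee
Otherwise, compactness gives a solution on $(-1,+\infty)$ which satisfies \eqref{mono} and, at some point $(0,x)$, both the left inequality in \eqref{ND} and $v_t=0$. This solution is stationary, by the strong maximum principle for $v_t$ and forward uniqueness. By \eqref{mono} it is then periodic, a contradiction.

Let $\beta(t)=\frac\sigma4e^{-\mu(t-s)}$, and define $\vartheta$ by $\vartheta(s)=0$ and $\vartheta'=(\mu+L)\beta/\kappa$. Put $V(t,x)=v(t+\vartheta(t),x)+\beta(t)$. With $v$ evaluated at time $t+\vartheta(t)$,
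$$\cN V=\vartheta'v_t-\mu\beta+f(x,v)-f(x,v+\beta).$$
This is nonnegative if $v\le3\sigma/4$, if $v\ge1-\sigma$, or if $v_t\ge\kappa$.

Suppose that $u\le V+\sigma/4$ on $[s,T]$, and consider a point where $u>V$ and $3\sigma/4<v<1-\sigma$. By \eqref{P}, $u(t,x+l)\ge1-\sigma/4$ for some $|l|\le r_{\sigma/4}$. Hence $v(t+\vartheta,x+l)\ge1-3\sigma/4$, and \eqref{ND} gives $v_t\ge\kappa$. So $\cN V\ge0$ wherever $u>V$, and Lemma \ref{mp} yields $u\le V$ on $[s,T]$. Since $u_t$ and $V_t$ are bounded, we can continue in time steps of fixed length. Thus $u\le V$ for all $t\ge s$, and we take $\vartheta_0=\vartheta(+\infty)$.
\end{proof}

\subsection{Direction of propagation}

The function $1-u$ is a transition front for the nonlinearity $-f(x,1-u)$, with $\Omega_t^\pm$ exchanged. This substitution changes the sign of $I$ and preserves $D$ and the set $\{|c_e|\}$. It is therefore enough to consider $I\ge0$.

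\begin{lemma}\label{sign}
{\rm(i)} If $I=0$, then $\og=0$.

\noindent{\rm(ii)} If $I>0$, then for each $\eps>0$ there is $C_\eps$ such that, for $s<t$ and $|k|\le D(s,t)-C_\eps$,
$$u(s,x)>\eps\quad\Rightarrow\quad u(t,x+k)\ge1-\eps .$$
\end{lemma}

\begin{proof}
{\it Step 1: a compactly supported subsolution.} We follow Berestycki and Lions \cite{BL}. Let $\delta\ge0$ with $I+\delta>0$. Fix a smooth function $0\le\zeta\le1$, $\zeta\not\equiv0$, supported in $[\sigma,1-\sigma]$, and let $G(x,u)=\int_0^u(f(x,z)+\delta\zeta(z))dz$. Minimize
$$\int_{B(0,R)}\Big(\frac12|\nabla\psi|^2-G(x,\psi)\Big)dx$$
over $H^1_0(B(0,R))$. Since $G(\cdot,1)$ has positive mean, a test function equal to $1$ in $B(0,R-1)$ shows that the minimum is negative for large $R$. Fix such an $R$ and a minimizer $\psi$, extended by $0$. Truncation and the strong maximum principle give $0\le\psi<1$. Moreover $\cN\psi\le\delta$ in $\{\psi>0\}$, and $\max\psi>\sigma$ because $G\le0$ for $u\in[0,\sigma]$.

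{\it Step 2: proof of {\rm(i)}.} Fix $\eta>0$, take $\eps$ from Lemma \ref{stab}, and take $\psi$ from Step 1 with $\delta=\mu\eps$. Let $s<t$, $y\in\Gamma_t\cap\Omega_s^+$ and $\rho=d(y,\Gamma_s)$. Let $k_0$ be a lattice point nearest to $y$. By \eqref{TF}, $\psi(\cdot-k_0)\le u(s,\cdot+l)$ for all $|l|\le\rho-C$. If $x_0$ is a maximum point of $\psi(\cdot-k_0)$, Lemma \ref{stab}\,(ii) gives
$$u(t,x_0+k)>\sigma/2\qquad\text{for all }|k|\le\rho-\eta(t-s)-C .$$
By \eqref{near}, $u(t,x_0+k)\le\sigma/2$ for some $|k|\le C$. Hence $\rho\le\eta(t-s)+C$. The same argument applied to $1-u$ covers $y\in\Gamma_t\cap\Omega_s^-$. So $\og\le\eta$ for every $\eta>0$.

{\it Step 3: proof of {\rm(ii)}.} Take $\psi$ with $\delta=0$. Each $x\in\overline{\Omega_s^+}$ lies within a bounded distance of a lattice point $k_0$ such that $u(s,\cdot)\ge\psi(\cdot-k_0)$. This inequality persists at later times. As $\max\psi>\sigma$, there is $C_0$ such that
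\be\label{noback}
d(x,\Omega_t^+)\le C_0\qquad\text{for all }s\le t\text{ and }x\in\overline{\Omega_s^+}.
\ee
Suppose now that $D=D(s,t)$ exceeds a large constant. If $y\in\Gamma_t\cap\Omega_s^+$, then $B(y,D)\subset\Omega_s^+$. By \eqref{balls}, this ball contains the center of a ball of radius $C_0+1$ included in $\Omega_t^-$, which contradicts \eqref{noback}. Hence $\Gamma_t\subset\Omega_s^-$.

Every segment from $\overline{\Omega_s^+}$ to $\Gamma_t$ therefore meets $\Gamma_s$. So, for $x'\in\overline{\Omega_s^+}$, the ball $B(x',D)$ misses $\Gamma_t$, and by \eqref{noback} it lies in $\Omega_t^+$. Finally, if $u(s,x)>\eps$, then $x$ is within distance $M_\eps$ of such a point $x'$. Thus $B(x+k,M_\eps)\subset\Omega_t^+$ for $|k|\le D-2M_\eps$.
\end{proof}

Applied to pulsating fronts, the lemma shows that all $c_e$ vanish if $I=0$, and that all $c_e$ are nonnegative if $I>0$.

\section{Propagating speeds of transition fronts}

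\subsection{Two key lemmas}

The first lemma says that a speed reached on one long time interval is essentially kept at all later times.

\begin{lemma}\label{key1}
Assume that $I>0$ and $0<c<\og$. For every $s_0\in\R$ there is $C$ such that $D(s,t)\ge c(t-s)-C$ whenever $s_0\le s\le t$.
\end{lemma}

\begin{proof}
{\it Step 1: an auxiliary solution.} Fix $\eta>0$ with $c+3\eta<\og$, and take $\eps$ and $r$ from Lemma \ref{stab}. There are $s_1$ and $\tau$, with $\tau$ as large as we wish, such that $D(s_1,s_1+\tau)\ge(c+3\eta)\tau$. We may suppose that $e^{-\mu\tau}\le1/2$ and $\eta\tau\ge\sqrt N$. Put $\rho=(c+\eta)\tau$ and $\rho_1=\eta(\tau+1)+r$, and let $w$ be the solution with
$$w(s_1,x)=\max_{|l|\le\rho_1}\big(u(s_1,x+l)-\eps\big)^+ .$$
Let $\tau'\in[\tau,\tau+1]$. By Lemma \ref{stab}\,(i), $w(s_1+\tau',\cdot)\ge u(s_1+\tau',\cdot)-\eps/2$. By Lemma \ref{geo}\,(ii), $\rho+\rho_1\le D(s_1,s_1+\tau')-C_{\eps/2}$ if $\tau$ is large enough. So, if $w(s_1,x)>0$ and $|k|\le\rho$, Lemma \ref{sign}\,(ii) gives $u(s_1+\tau',x+k)\ge1-\eps/2$, and then
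$$w(s_1+\tau',x+k)\ge1-\eps\ge w(s_1,x).$$
In particular, we also have $u(s_1+\tau,\cdot)\ge w(s_1,\cdot)$. By comparison, for $t\ge s_1$,
\be\label{w}
u(t+\tau,x)\ge w(t,x),\qquad w(t+\tau',x+k)\ge w(t,x)\quad(\tau\le\tau'\le\tau+1,\ |k|\le\rho).
\ee

{\it Step 2: a monotone solution.} Every number $h\ge\tau_*:=\tau(\tau+1)$ is a sum of elements of $[\tau,\tau+1]$, so $w(t+h,\cdot)\ge w(t,\cdot)$ for such $h$. Let $v$ be the solution with
$$v(s_1,x)=\max_{0\le h\le\tau_*}w(s_1+h,x).$$
By comparison,
\be\label{vw}
\max_{0\le h\le\tau_*}w(t+h,x)\le v(t,x)\le w(t+2\tau_*,x)\qquad\text{for }t\ge s_1 .
\ee
Let $t\ge s_1$ and $0\le h\le\tau_*$. If $s_1+h\ge t$, then $w(s_1+h,\cdot)\le v(t,\cdot)$ by \eqref{vw}. Otherwise, $w(s_1+h,\cdot)\le w(t+\tau_*,\cdot)\le v(t,\cdot)$. Thus $v(t,\cdot)\ge v(s_1,\cdot)$, and hence $v_t\ge0$. Moreover, \eqref{w} and \eqref{vw} give
\be\label{v}
v(t+\tau,x+k)\ge v(t,x)\qquad\text{for }|k|\le\rho,
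\ee
first at $t=s_1$ and then for all $t\ge s_1$.

{\it Step 3: conclusion.} Since $u(s_1,\cdot)\le v(s_1+1,\cdot)+\sigma/4$, Lemma \ref{FM} applies to $v(\cdot+1,\cdot)$. Together with \eqref{w} and \eqref{vw}, it gives
$$u(t,\cdot)\le v(t+1+\vartheta_0,\cdot)+\sigma/4,\qquad v(t,\cdot)\le u(t+\tau+2\tau_*,\cdot)\qquad\text{for }t\ge s_1 .$$
A lattice vector $k$ with $|k|\le nc\tau$ is a sum of $n$ lattice vectors of length at most $c\tau+\sqrt N\le\rho$, as one sees by rounding the points $jk/n$. Using \eqref{v} $n$ times, we obtain
$$u(s,x)\le u(t,x+k)+\sigma/4$$
for $s\ge s_1$, $t\ge s+n\tau+(1+\vartheta_0+\tau+2\tau_*)$ and $|k|\le nc\tau$. Lemma \ref{geo}\,(iii) now gives the result for $s_0=s_1$, and Lemma \ref{geo}\,(ii) extends it to any $s_0$.
\end{proof}

The second lemma produces pulsating fronts. It rests on the sliding method, in the form used for almost planar fronts in \cite{BH}, but we slide a whole compact family of solutions at once. Call a set of limits of $u$ {\it admissible} if it is closed under local uniform convergence, is invariant under translations by $\R\times\Z^N$, and contains a nontrivial element. For $p\in\R^N$, call a function $z$ {\it $p$-periodic} if $z(t+p\cdot k,x+k)=z(t,x)$ for all $k$.

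\begin{lemma}\label{key2}
Let $\cH$ be admissible and let $c_0>0$. Assume that for each $c\in(0,c_0)$ there is $C$ such that
\be\label{inv}
v(t+\tau,x+k)\ge v(t,x)-\sigma/2\qquad\text{for all }v\in\cH,\ (t,x),\ |k|\le c\tau-C .
\ee
Then $\cH$ contains a pulsating front with some speed $c_*\ge c_0$ such that
\be\label{exact}
v(t+\tau,x+k)\ge v(t,x)\qquad\text{for all }v\in\cH,\ (t,x),\ |k|\le c_*\tau .
\ee
\end{lemma}

\begin{proof}
{\it Step 1: removal of the error.} Fix $c\in(0,c_0)$, and let $|k|\le c\tau-C-r_{\sigma/2}$. By \eqref{inv} and \eqref{P}, $v(t,x)>\sigma$ implies $v(t+\tau,x+k)>1-\sigma/2$. Hence $v(\cdot+\tau,\cdot+k)\ge v$ by Lemma \ref{mp}. Combining this with \eqref{P}, we see that every nontrivial $v\in\cH$ satisfies
\be\label{lim}
v(-\infty,x)=0,\qquad v(+\infty,x)=1\qquad\text{for all }x .
\ee
So, for every admissible $\cG\subset\cH$ and every $k$, the number
$$\tau_\cG(k)=\inf\{\tau;\ v(\cdot+\tau',\cdot+k)\ge v\ \text{ for all }v\in\cG\text{ and }\tau'\ge\tau\}$$
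is finite.

{\it Step 2: sliding.} Put $z_v=v(\cdot+\tau_\cG(k),\cdot+k)-v\ge0$. We claim that $z_v\equiv0$ for some nontrivial $v\in\cG$.

Suppose that $z_v\ge\kappa>0$ on $\{\sigma\le v\le1-\sigma/2\}$, for all $v\in\cG$. Let $\tau$ be slightly smaller than $\tau_\cG(k)$ and let $b=v(\cdot+\tau,\cdot+k)$. Since $v_t$ is uniformly bounded, $b\ge v+z_v-\min(\kappa,\sigma/2)$. Wherever $b<v$, we thus have $v<\sigma$ or $b\ge1-\sigma$. Lemma \ref{mp} gives $b\ge v$ for all $v\in\cG$, contrary to the definition of $\tau_\cG(k)$. So no such $\kappa$ exists. By compactness and invariance, there are $v\in\cG$ and a point at which $\sigma\le v\le1-\sigma/2$ and $z_v=0$. Then $z_v\equiv0$, as claimed.

For $k=0$, the claim and \eqref{lim} give $\tau_\cH(0)=0$. Thus $v_t\ge0$ for all $v\in\cH$, and $v_t>0$ if $v$ is nontrivial.

{\it Step 3: construction of pulsating fronts.} Fix $k$, and define
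$$\cG_0=\{v\in\cH;\ v(\cdot+\tau_\cH(k),\cdot+k)=v\}.$$
For $j=1,\dots,N$, define successively
$$p_j=\tau_{\cG_{j-1}}(\mathbf e_j),\qquad \cG_j=\{v\in\cG_{j-1};\ v(\cdot+p_j,\cdot+\mathbf e_j)=v\}.$$
All these sets are admissible by Step 2. A nontrivial $v\in\cG_N$ is $p$-periodic for $p=(p_1,\dots,p_N)$, and $p\cdot k=\tau_\cH(k)$ because $v_t>0$.

Let $P$ be the set of all $p$ for which $\cH$ has a nontrivial $p$-periodic element $v$. By \eqref{P}, $0\notin P$. For such $p$ and $v$, the function $W(s,y)=v(s+p\cdot y,y)$ is periodic in $y$ and increases from $0$ to $1$ in $s$, uniformly in $y$ by Dini's theorem. So $v=W(t-p\cdot x,x)$ is a pulsating front with direction $p/|p|$ and speed $1/|p|$. Taking $k$ close to $(c\tau-C)p/|p|$ in \eqref{inv} and letting $\tau\to+\infty$, we find $c|p|\le1$. Hence $|p|\le1/c_0$.

The set $P$ is closed, as one sees by normalizing $v(0,0)=1/2$. Let $c_*=1/\max_P|p|\ge c_0$. For each $k$ we have $\tau_\cH(k)=p\cdot k$ for some $p\in P$. So $\tau_\cH(k)\le|k|/c_*$, which is \eqref{exact}.
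\end{proof}

\subsection{Proof of Theorem \ref{th1}}

If $I=0$, then $\og=0$ and all $c_e$ vanish by Lemma \ref{sign}, so there is nothing more to prove. We may thus assume that $I>0$. Assertion (iii) follows from Lemma \ref{key1}, and it is trivial if $\og=0$.

{\it Step 1: the upper speed.} Suppose that $\og>0$. The set $\cH^+$ of limits of $u$ along sequences $t_n\to+\infty$ is admissible. By Lemmas \ref{key1} and \ref{sign}\,(ii), it satisfies \eqref{inv} for all $c<\og$. So it contains a pulsating front with speed $c_*\ge\og$ for which \eqref{exact} holds.

Fix $\tau>0$. By \eqref{exact} and compactness, for all large $s$ we have
$$u(s+\tau,x+k)\ge u(s,x)-1/2\qquad\text{for all }x\text{ and all }|k|\le c_*\tau .$$
Then $D(s,s+\tau)\ge c_*\tau-C$ by Lemma \ref{geo}\,(iii), with $C$ independent of $\tau$. Hence $\og=c_*$.

{\it Step 2: the lower speed.} Suppose that $\ug>0$. For each $c<\ug$ there is $C$ such that $D(s,t)\ge c|t-s|-C$ for all $s$, $t$. By Lemma \ref{sign}\,(ii), the set of all limits of $u$ satisfies \eqref{inv} for all $c<\ug$. So it contains a pulsating front with speed $c_*\ge\ug$ for which \eqref{exact} holds. Applying \eqref{exact} to $u$ itself, we get $D(s,t)\ge c_*|t-s|-C$. Hence $\ug=c_*$. This completes the proof of (ii) and gives the first inequality in (iv).

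{\it Step 3: the second inequality in {\rm(iv)}.} Let $\ug>0$, $s<t$ and $|k|\le D(s,t)-C_{\sigma/4}$. By Step 2, the function $v=u(\cdot+t-s,\cdot+k)$ satisfies \eqref{mono} with $\tau=1/\ug$. By Lemma \ref{sign}\,(ii), $u(s,\cdot)\le v(s,\cdot)+\sigma/4$. Lemma \ref{FM} gives
$$u(t',x)\le u(t'+t-s+\vartheta_0,x+k)+\tfrac\sigma4e^{-\mu(t'-s)}\qquad\text{for }t'\ge s,$$
with $\vartheta_0$ independent of $s$, $t$ and $k$. Pass to the limit along the sequence which produces the pulsating front of Step 1. That front is $p$-periodic with $|p|=1/\og$, so $p\cdot k\le t-s+\vartheta_0$. Choosing $k$ almost parallel to $p$ and almost as long as allowed, we get $D(s,t)\le\og(t-s)+C$.

{\it Step 4: the value zero.} It remains to show that $\ug>0$ if all $c_e$ are positive. Take $\theta_*$ and $R$ from Lemma \ref{known}\,(ii); we may suppose that $\theta_*>1/2$. There is $T$ such that $u(s,\cdot)\ge\theta_*$ in $B(k,R)$ implies $u(s+T,\cdot)\ge\theta_*$ in $B(k,R+1)$. By iteration, it also implies $u(s+nT,k+l)\ge\theta_*$ for $|l|\le n/\sqrt N$. In view of \eqref{near}, this gives $D(s,s+nT)\ge n/\sqrt N-C$, and $\ug>0$ by Lemma \ref{geo}\,(ii). So, if $\ug$ or $\og$ is zero, then some $c_e$ is zero. Together with (ii), this proves (i).\hfill$\Box$

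\section{Transition fronts without global mean speed}

In Sections 4.1 and 4.2 we assume that $N\ge2$ and that $c_e>0$ for all $e$. Define
$$H(q)=|q|\,c_{q/|q|}\quad(q\ne0),\qquad \Sigma=\{H=1\}=\{e/c_e;\ e\in\Sph\}.$$
For $p=e/c_e\in\Sigma$, write the pulsating front with direction $e$ as
$$u_p(t,x)=W_p(t-p\cdot x,x),\qquad W_p(0,0)=1/2 .$$
By Lemma \ref{known}\,(i), $\Sigma$ is compact and $W_p$ depends continuously on $p$ in $L^\infty$. So $W_p(s,y)$ tends to $0$ and $1$ as $s\to\mp\infty$, uniformly in $(p,y)$, and $\partial_sW_p$ has a uniform positive lower bound for bounded $s$. Comparing $\partial_tu_p$ with $Ce^{-\lambda|t-p\cdot x|}$ in the region where $f_u(x,u_p)\le-\mu$, with $\lambda>0$ small, we also get
\be\label{decay}
0<\partial_sW_p(s,y)\le Ce^{-\lambda|s|}.
\ee

\subsection{Differentiability}

Second-order differentiability in $e$ is stated in \cite{G} under stronger assumptions on $f$. We need less, and we give a direct proof.

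\begin{lemma}\label{reg}
One has $\|W_p-W_q\|_{L^\infty}\le C|p-q|$ for $p,q\in\Sigma$, and $H\in C^1(\R^N\setminus\{0\})$.
\end{lemma}

\begin{proof}
{\it Step 1: the linearized equation.} Let $\cL_pz=z_t-\Delta z-f_u(x,u_p)z$. We claim that a bounded $p$-periodic function $z$ with $\cL_pz\le0$ is a multiple of $\partial_tu_p$. Choose $A$ such that $f_u(x,u_p)\le-\mu$ for $|t-p\cdot x|\ge A$, and let $m$ be the maximum of $z/\partial_tu_p$ in the strip $|t-p\cdot x|\le A$. By the maximum principle, $z\le m\,\partial_tu_p$ outside the strip as well. Equality holds at one point, hence everywhere by the strong maximum principle and periodicity.

{\it Step 2: the Lipschitz bound.} We use the identity
\be\label{split}
u_q-u_p=(W_q-W_p)(t-q\cdot x,x)+\big[W_p(t-q\cdot x,x)-W_p(t-p\cdot x,x)\big].
\ee
The first term is $q$-periodic, and the second is at most $C|p-q||x|$ in absolute value.

If the bound fails, there are $p_n,q_n\to p$ such that $m_n=\|W_{q_n}-W_{p_n}\|_{L^\infty}$ satisfies $|q_n-p_n|/m_n\to0$. The functions $z_n=(u_{q_n}-u_{p_n})/m_n$ solve linear equations with bounded coefficients, and $|z_n|\le1+o(1)|x|$. There are $t_n\in\R$ and $x_n\in[0,1]^N$ with $|z_n(t_n,x_n)|\to1$.

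If $(t_n)$ were unbounded, a limit of $z_n(\cdot+t_n,\cdot)$ would be a bounded nonzero entire solution of $z_t-\Delta z=a(x)z$ with $a\le-\mu$, which is impossible. So a subsequence of $(z_n)$ converges to a bounded nonzero $p$-periodic solution of $\cL_pz=0$ with $z(0,0)=0$. This contradicts Step 1.

{\it Step 3: regularity of $H$.} Let $E_p$ be the linear space of those $\xi\in\R^N$ for which $\cL_pz=0$ has a solution such that $z+(\xi\cdot x)\partial_tu_p$ is bounded and $p$-periodic. Then $p\notin E_p$. Indeed, otherwise $\tilde z=-z-t\,\partial_tu_p$ would be $p$-periodic, and bounded by \eqref{decay}, with $\cL_p\tilde z=-\partial_tu_p<0$, against Step 1.

Suppose that $p_n,q_n\to p$ in $\Sigma$ and $(q_n-p_n)/|q_n-p_n|\to\xi$. By \eqref{split} and Step 2, a subsequence of $(u_{q_n}-u_{p_n})/|q_n-p_n|$ converges to a function $z$ as above. So $\xi\in E_p$. Choose $n_p\perp E_p$ with $n_p\cdot p=1$. Then $n_p\cdot(q-q')=o(|q-q'|)$ as $q,q'\to p$ in $\Sigma$. Applying this to $x/H(x)$ and $y/H(y)$, we obtain
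$$H(x)-H(y)=n_p\cdot(x-y)+o\big(|x-y|+|H(x)-H(y)|\big)\qquad\text{as }x,y\to p\text{ in }\R^N .$$
Thus $H$ is strictly differentiable at each $p\in\Sigma$. By homogeneity this holds at every nonzero point, so $H$ is of class $C^1$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\begin{lemma}\label{three}
Let $p_1,p_2,p_3\in\Sigma$, where $p_1$ and $p_3$ are linearly independent and $p_2=\lambda_1p_1+\lambda_3p_3$ with $\lambda_1,\lambda_3>0$. Assume that
$$a:=1/|p_2|<b:=\min(1/|p_1|,1/|p_3|).$$
Assume also that, on each of the segments $[p_1,p_2]$ and $[p_2,p_3]$, one has $H<1$ in the interior and the derivative of $H$ along the segment is nonzero at both ends. Then there is a transition front with $\ug=a$ and $\og=b$.
\end{lemma}

\begin{proof}
{\it Step 1: a smoothed interface.} By the triangle inequality, $\Lambda:=\lambda_1+\lambda_3\ge b/a>1$. Let $K$ be the triangle with vertices $p_i$; note that $0\notin K$. Each $q\in K$ equals $\lambda q'$ with $q'\in[p_1,p_2]\cup[p_2,p_3]$ and $1/\Lambda\le\lambda\le1$. Therefore
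$$1-H(q)=1-\lambda+\lambda(1-H(q'))\ge C^{-1}\min_i|q-p_i| .$$
If $\omega_i$ are the barycentric coordinates of $q$, then $\sum_{i\ne j}\omega_i\omega_j\le2(1-\omega_n)\le C|q-p_n|$ for $n=1,2,3$. So there is $\nu>0$ such that
\be\label{surplus}
1-H\Big(\sum_i\omega_ip_i\Big)\ge\nu\sum_{i\ne j}\omega_i\omega_j\qquad\text{on }K .
\ee

Let $\phi_0(x)=\min_ip_i\cdot x$. Following the smoothing of \cite{GW1,GW2} and the flattening of \cite{NT}, we set, for $0<\alpha\le1$,
$$\phi(x)=-\frac1\alpha\log\sum_ie^{-\alpha p_i\cdot x},\qquad \omega_i(x)=e^{\alpha(\phi(x)-p_i\cdot x)},\qquad h=\sum_{i\ne j}\omega_i\omega_j\le1 .$$
Then $\phi_0-\alpha^{-1}\log3\le\phi\le\phi_0$ and $q:=\nabla\phi=\sum_i\omega_ip_i\in K$. Moreover
$$\nabla\omega_i=-\alpha\omega_i(p_i-q),\qquad D^2\phi=-\frac\alpha2\sum_{i,j}\omega_i\omega_j(p_i-p_j)\otimes(p_i-p_j).$$
With constants independent of $\alpha$, here and in Step 2, it follows that
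\be\label{phi}
|D^2\phi|+|\nabla h|+|\Delta h|\le C\alpha h .
\ee

{\it Step 2: a supersolution.} For $y\in\R^N$, let $H_y=H(q(y))$ and
$$V^y(t,x)=W_{q(y)/H_y}\Big(\frac{t-\phi(y)-q(y)\cdot(x-y)}{H_y},\,x\Big).$$
This is a pulsating front with rescaled time, so $H_y\partial_tV^y=\Delta V^y+f(x,V^y)$. Let $|y-x_0|\le1$. By \eqref{decay}, \eqref{phi} and Lemma \ref{reg},
$$|V^y-V^{x_0}|+|H_y-H_{x_0}|\le C\alpha h(x_0)\qquad\text{in }\R\times B(x_0,2).$$
Hence $(H_{x_0}\partial_t-\Delta)(V^y-V^{x_0})=O(\alpha h(x_0))$ in this cylinder. Interior estimates give $|\nabla(V^y-V^{x_0})(t,x_0)|\le C\alpha h(x_0)$.

Fix a smooth $\chi\ge0$ supported in $B(0,1)$ with integral $1$, and put
$$V(t,x)=\int\chi(x-y)V^y(t,x)\,dy .$$
In the terms of $\Delta V(t,x_0)$ which contain derivatives of $\chi$, we may replace $V^y$ by $V^y-V^{x_0}$, because these derivatives have integral zero. The estimates above and \eqref{surplus} then give
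$$\cN V=\int\chi(x-y)(1-H_y)\partial_tV^y\,dy+O(\alpha h)\ge C^{-1}hV_t-C\alpha h .$$
There are $A,\kappa>0$, independent of $\alpha$, such that $V\le\sigma/2$ for $t-\phi\le-A$, $V\ge1-\sigma$ for $t-\phi\ge A$, and $V_t\ge\kappa$ for $|t-\phi|\le A$. Also $V_t>0$ everywhere. For $0<\eps\le\sigma/2$, the function $\overline u=V+\eps h$ thus satisfies
$$\cN\overline u\ge\begin{cases}h\,(\mu\eps-C\alpha)&\text{if }|t-\phi|\ge A,\\ h\,(C^{-1}\kappa-L\eps-C\alpha)&\text{if }|t-\phi|\le A.\end{cases}$$
We fix $\eps$ and then $\alpha$ so small that $\cN\overline u\ge0$.

{\it Step 3: the front.} If $T_0$ is large, then $u_{p_i}(t-T_0,x)>\sigma$ implies $t-\phi(x)\ge A$, hence $\overline u(t,x)\ge1-\sigma$. By Lemma \ref{mp},
$$\underline u:=\max_iu_{p_i}(\cdot-T_0,\cdot)\le\overline u .$$
The solutions starting from $\underline u(-n,\cdot)$ at time $-n$ lie between $\underline u$ and $\overline u$. They converge, along a subsequence, to an entire solution $u$ with $\underline u\le u\le\overline u$.

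Clearly $u\to1$ uniformly as $t-\phi_0(x)\to+\infty$. If $t_n-\phi_0(k_n)\to-\infty$, every limit of $u(\cdot+t_n,\cdot+k_n)$ takes values in $[0,\sigma]$, so it is zero by Lemma \ref{mp}. Thus $u\to0$ uniformly as $t-\phi_0(x)\to-\infty$.

Set $\Gamma_t=\{\phi_0=t\}$ and $\Omega_t^\pm=\{\pm(t-\phi_0)>0\}$. There is a unit vector $\zeta$ with $p_i\cdot\zeta>0$ for all $i$. So $\Gamma_t$ is a Lipschitz graph in the direction $\zeta$, and $d(x,\Gamma_t)$ is comparable to $|t-\phi_0(x)|$, uniformly in $t$. Hence \eqref{balls} and \eqref{TF} hold, and $u$ is a transition front.

{\it Step 4: its speeds.} For $s<t$ and $x\in\Gamma_t$, we have $d(x,\Gamma_s)=\min_i(p_i\cdot x-s)/|p_i|$. The minimum of $p_i\cdot x$ over $\Gamma_t$ is $t$ for $i=1,3$, and it is $\max(t,\Lambda t)$ for $i=2$. Therefore
$$D(s,t)=\min\big\{b(t-s),\ a(\max(t,\Lambda t)-s)\big\}.$$
This lies between $a(t-s)$ and $b(t-s)$. It equals $a(t-s)$ if $t\le0$. It equals $b(t-s)$ if $s=0$, because $\Lambda a\ge b$.
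\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\it Step 1: choice of the facets in {\rm(i)}.} Let $e_1$, $e_3$ be the endpoints of the arc, let $e_2$ be a point of the arc with $c_{e_2}=a$, and put $p_2=e_2/a$. We work in the plane $\Pi$ of the arc. Near $p_2$ we have $H(q)\ge a|q|$, with equality at $p_2$, so these two functions have the same derivative there.

The map $p\mapsto(p-p_2)/|p-p_2|$ is of class $C^1$ on the curve $(\Sigma\cap\Pi)\setminus\{p_2\}$. By Sard's theorem, its regular values are dense in the unit circle. We can therefore choose $z$ with $|z|=1/a$, whose direction lies on the arc and is close to $e_1$, such that $H(z)>1$ and the direction of $z-p_2$ is a regular value.

Along $[p_2,z]$, the function $H$ starts from $1$ with negative derivative and ends above $1$. Let $p_1$ be the first point after $p_2$ at which $H=1$. Then $|p_1|<1/a$, and the derivative of $H$ along the segment is nonzero at $p_1$ because the value is regular. Define $p_3$ in the same way on the side of $e_3$. Lemma \ref{three} gives a front with $\ug=a<\og$.

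{\it Step 2: existence of the arc.} Let $\mathcal C$ be the open cone over $\{e;\ c_e>\min_{\Sph}c\}$. Suppose that there is no arc as in (i) with $a=\min_{\Sph}c$. Then $\mathcal C$ contains the sum of any two of its elements which do not have opposite directions. If it contained both $p$ and $-p$, it would contain every vector $q=(q/2+tp)+(q/2-tp)$ not parallel to $p$, by taking $t$ large. This is impossible, since the minimum of $c_e$ is attained. So $\mathcal C$ is convex, and as $0\notin\mathcal C$, it lies in an open half-space. Hence $c_e$ is minimal on a closed hemisphere.

{\it Step 3: proof of {\rm(ii)} and {\rm(iii)}.} An even function which is minimal on a closed hemisphere is constant. So (ii) follows from (i) and \eqref{bounds}.

In (iii), the case $a=b$ is given by a pulsating front. If $a<b$, choose $e_2$ with $c_{e_2}=a$, and $e^*$ at which $c_e$ is maximal. On the half-circle from $e^*$ to $-e^*$ through $e_2$, there are interior points $e_1$, $e_3$ on either side of $e_2$ with $c_{e_1}=c_{e_3}=b$. By strict convexity, Lemma \ref{three} applies to $p_i=e_i/c_{e_i}$.
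\end{proof}

\subsection{Proof of Proposition \ref{ex}}

Clearly $I>0$. We rescale space by $\ell$ and time by $\ell^2$. This divides all speeds by $\ell$ and turns the equation into
$$u_t=\Delta u+u(1-u)(u-\theta(x_1/\ell)).$$
For a constant threshold $\theta\in(0,1/2)$, the planar speed is $(1-2\theta)/\sqrt2>0$.

{\it Step 1: hypothesis {\rm(A2)}.} By \cite{D,GR} (see \cite[Theorem 1]{DG}), each direction carries a pulsating front if all periodic steady states $0<\psi<1$ are linearly unstable. Its speed is then positive, by comparison with the constant threshold $\max\theta$.

Suppose that, along a sequence $\ell\to+\infty$, there are such states $\psi_\ell$ which are not linearly unstable. For $j\ge2$, the derivative $\partial_j\psi_\ell$ vanishes, since otherwise it would be a sign-changing periodic eigenfunction with eigenvalue $0$. So $\psi_\ell$ depends only on $x_1$. By the maximum principle, it takes a value in $[\min\theta,\max\theta]$ at some point. Centering at that point and passing to the limit, we obtain a solution $0<\psi<1$ of
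$$\psi''+g(\psi)=0\ \text{ in }\R,\qquad g(u)=u(1-u)(u-\theta_\infty),\qquad 0<\theta_\infty<1/2,$$
such that $\int(\varphi'^2-g'(\psi)\varphi^2)\ge0$ for all test functions $\varphi$. Now $\psi$ is either the constant $\theta_\infty$, a nonconstant periodic solution, or a homoclinic orbit to $0$. The form takes negative values in the first case because $g'(\theta_\infty)>0$, and in the other two because $\psi'$ changes sign. This contradiction proves (A2) for large $\ell$.

{\it Step 2: the speeds are not all equal.} Let $\theta_0=\min\theta=\theta(y_0)$, and let $J$ be an interval of length $3j\in(0,1)$ on which $\theta\ge\theta_1>\theta_0$. Let $c_0>c_1$ be the planar speeds for the thresholds $\theta_0$ and $\theta_1$. Fix $\eta\in(0,c_1)$.

By \cite{AW}, there are $R$ and $T$ such that, for the threshold $\theta_0$, the solution starting from $\frac34\mathbf 1_{B(0,R)}$ exceeds $7/8$ in $B((c_0-\eta)T\mathbf e_2,R)$ at time $T$. For large $\ell$, the same holds in the periodic medium after translation by $\ell y_0\mathbf e_1$, with $3/4$ in place of $7/8$. As the medium does not depend on $x_2$, we can iterate. Hence $c_{\mathbf e_2}\ge c_0-\eta$.

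Let $\delta=\theta_0/2$. By \cite{FM}, there is $T'$ such that, for the threshold $\theta_i$ ($i=0,1$), the solution starting from $\max(\mathbf 1_{\{x_1<0\}},\delta)$ is at most $\delta/2$ in $\{x_1\ge(c_i+\eta)T'\}$ at time $T'$. Suppose that a solution in the periodic medium is at most $\delta$ in $\{x_1\ge X\}$ at some time. After a time $T'$, it is then at most $\delta$ in $\{x_1\ge X+(c_0+\eta)T'\}$. If $\ell$ is large and $X/\ell$ lies in the middle third of $J$ modulo $1$, we may replace $c_0$ by $c_1$, by comparison with the threshold $\theta_1$ near $X$. Iterating, we get
$$\limsup_{\ell\to+\infty}c_{\mathbf e_1}\le\Big(\frac{1-j}{c_0+\eta}+\frac j{c_1+\eta}\Big)^{-1}.$$
For small $\eta$, the right-hand side is less than $c_0-\eta$. So $c_{\mathbf e_1}<c_{\mathbf e_2}$ for large $\ell$. Since $f(-x,u)=f(x,u)$, we have $c_{-e}=c_e$, and Theorem \ref{th2}\,(ii) gives the conclusion.\hfill$\Box$

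\begin{thebibliography}{99}\small
\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978).
\bibitem{BS} G. Barles, P.E. Souganidis, A new approach to front propagation problems: theory and applications, Arch. Ration. Mech. Anal. 141 (1998).
\bibitem{BH} H. Berestycki, F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012).
\bibitem{BL} H. Berestycki, P.-L. Lions, Une m\'ethode locale pour l'existence de solutions positives de probl\`emes semi-lin\'eaires elliptiques dans $\R^N$, J. Anal. Math. 38 (1980).
\bibitem{DG} W. Ding, T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, Adv. Math. 389 (2021); arXiv:2006.05118.
\bibitem{DHZ} W. Ding, F. Hamel, X.-Q. Zhao, Transition fronts for periodic bistable reaction-diffusion equations, Calc. Var. Partial Differential Equations 54 (2015).
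\bibitem{DLX} W. Ding, X. Liang, L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.
\bibitem{DR} R. Ducasse, L. Rossi, Blocking and invasion for reaction-diffusion equations in periodic media, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem{D} A. Ducrot, A multi-dimensional bistable nonlinear diffusion equation in a periodic medium, Math. Ann. 366 (2016).
\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977).
\bibitem{GR} T. Giletti, L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, Math. Ann. 378 (2020).
\bibitem{G} H. Guo, Propagating speeds of bistable transition fronts in spatially periodic media, Calc. Var. Partial Differential Equations 57 (2018), 47; arXiv:1706.03642.
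\bibitem{GHR} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: convergence to pulsating fronts, arXiv:2505.19726.
\bibitem{GLLW} H. Guo, W.-T. Li, R. Liu, Z.-C. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media, Arch. Ration. Mech. Anal. 242 (2021); arXiv:2006.03711.
\bibitem{GW1} H. Guo, H. Wang, Curved fronts of bistable reaction-diffusion equations in spatially periodic media: $N\ge2$, arXiv:2501.03815.
\bibitem{GW2} H. Guo, K. Wang, Some new bistable transition fronts with changing shape, arXiv:2404.09237.
\bibitem{H} F. Hamel, Bistable transition fronts in $\R^N$, Adv. Math. 289 (2016).
\bibitem{NT} H. Ninomiya, M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen--Cahn equations, J. Differential Equations 213 (2005).
\bibitem{S} W.-J. Sheng, Propagation phenomena in spatial periodic bistable reaction-diffusion equations around an obstacle, arXiv:2611.10820.
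\bibitem{SKT} N. Shigesada, K. Kawasaki, E. Teramoto, Traveling periodic waves in heterogeneous environments, Theoret. Population Biol. 30 (1986).
\bibitem{X} X. Xin, Existence and stability of traveling waves in periodic media governed by a bistable nonlinearity, J. Dynam. Differential Equations 3 (1991).
\bibitem{Z} A. Zlato\v{s}, Existence and non-existence of transition fronts for bistable and ignition reactions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\end{thebibliography}

\end{document}
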